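\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\newtheorem*{Question}{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical singularities which occur on no uniruled variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
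We consider Enriques' problem, of placing a given singularity on a rational variety, for the singularities of the minimal model program. In every dimension $n\geq 3$ we construct isolated canonical hypersurface singularities, terminal when $n\geq 4$, which occur on no uniruled variety (Theorem \ref{main}). In particular, a klt singularity need not occur on any variety of Fano type. The proof rests on a freeness theorem for the canonical sheaf at an exceptional Gorenstein point (Proposition \ref{free}). It implies that a uniruled variety containing such a point is birational, without any change near the point, to a canonical Fano variety (Theorem \ref{fano}). The bounds on the dimension are sharp (Proposition \ref{low}).
\end{abstract}
\maketitle

\section{Introduction}

A germ $(V,0)$ \emph{occurs on} a complex algebraic variety $X$ if it is analytically isomorphic to $(X,P)$ for some $P\in X$; nothing is required of the other points of $X$. Enriques asked whether every normal surface singularity occurs on a rational surface, and C.~Ciliberto and S.~Greco \cite{CG} showed that this is not so. For the singularities of the minimal model program, the problem takes the following form:

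\begin{Question}
Does every klt singularity occur on a variety of Fano type, or at least on a rationally connected variety?
\end{Question}

Here there is reason to expect a positive answer. A klt singularity is the local counterpart of a Fano variety, and it degenerates to an orbifold cone over a log Fano pair (\cite{Xu}, \cite{LX}). Such cones occur on rationally connected varieties, as do all toric and quotient singularities. In particular, there is no counterexample in dimension two.

We prove that the answer is negative in every higher dimension, already for isolated double points, and even if one asks only for a uniruled variety.

\begin{theorem*}[\ref{main}]
For every $n\geq 3$ there are $n$-dimensional isolated canonical hypersurface singularities of multiplicity $2$ which occur on no uniruled variety. For $n\geq 4$ they may be taken to be terminal.
\end{theorem*}

For instance, for every sufficiently large $N$ one may take the canonical threefold singularity
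$$x^2+y^3+v^7+v^2w^7+w^N=0,$$
or the terminal fourfold singularity
$$x^2+y^3+z^{11}+v^{17}+v^6w^{17}+w^N=0.$$
By contrast, every terminal hypersurface singularity of dimension three occurs on a rationally connected threefold (Proposition \ref{low}).

The examples come from a general restriction on the singularities of uniruled varieties. It concerns points which satisfy a condition $(*)$ on log canonical thresholds (Definition \ref{star}). The condition holds for all klt points which are \emph{exceptional} in the sense of Shokurov.

\begin{theorem*}[\ref{fano}]
Let $P_1,\dots,P_r$ be Gorenstein canonical points of a uniruled variety $X$, each satisfying $(*)$. Then there is a birational map from $X$ to a Fano variety with canonical singularities which is an isomorphism near the $P_j$.
\end{theorem*}

Thus no step of the minimal model program can touch such a point, and the program cannot end with a fibration over a base of positive dimension. Birkar's boundedness theorem \cite{Bi} then gives a numerical restriction. Write $\tau(P)$ for the colength of the Jacobian ideal at an isolated singular point; for a hypersurface this is the Tjurina number.

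\begin{corollary*}[\ref{bound}]
There is a constant $c(n)$ such that $\sum\tau(P_j)\leq c(n)$ whenever $P_1,\dots,P_r$ are isolated Gorenstein canonical singular points of a uniruled $n$-fold, each satisfying $(*)$.
\end{corollary*}

It remains to find such singularities with $\tau$ arbitrarily large. The exceptional rational double points are just $E_6$, $E_7$, $E_8$. From dimension three on, however, an exceptional cone may be singular along a line, and one can make the singularity isolated by a perturbation of arbitrarily high order.

\begin{remark*}
The closest earlier results are those of \cite{CG} and of Bogomolov, Cascini and de Oliveira \cite{BCO}. In \cite{CG}, a count of parameters yields, for any given algebraic family of surfaces, singularities which occur on no surface birational to a member of the family. In \cite{BCO} it is proved that every isolated singularity occurs on a simply connected projective variety of general type. That paper also describes the sets of rational double points which occur together on a rational surface, and Corollary \ref{bound} extends one of its restrictions to all dimensions (Remark \ref{two}). To our knowledge, no klt singularity was known which fails to occur on a variety of Fano type.

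The construction draws on the study of exceptional singularities. Ishii and Prokhorov \cite{IP} reduced the exceptionality of a non-degenerate hypersurface singularity to that of a weighted homogeneous part; Proposition \ref{ex} is a version of this principle. Kudryavtsev \cite{Ku} found exceptional terminal Brieskorn singularities, among them some with exponents $2,3,11,17$. Han, Liu and Moraga \cite{HLM} proved that $(\epsilon,\delta)$-log canonical singularities are bounded up to deformation, and observed that in higher dimension they need not be bounded analytically. The strategy of carrying some structure through the minimal model program, and then invoking boundedness of Fano varieties, was used for finite groups by Prokhorov and Shramov \cite{PS}.
\end{remark*}

Section 2 contains the freeness theorem, and Section 3 applies it to uniruled varieties. In Section 4 we write down the singularities and compute their discrepancies. Section 5 verifies $(*)$ for them and completes the proof of Theorem \ref{main}. Low dimensions are treated in Section 6.

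\section{A freeness theorem}

Varieties are irreducible and quasi-projective over $\C$. We use the terminology of \cite{KM} for singularities of pairs, and write $\Nklt(X,\Delta)$ for the closed set where $(X,\Delta)$ is not klt. Log discrepancy means discrepancy plus one. A \emph{contraction} is a surjective morphism of normal projective varieties with connected fibres.

\begin{definition}\label{star}
A klt point $P\in X$ \emph{satisfies $(*)$} if, for every non-zero $h$ in the maximal ideal of $\mathcal O_{X,P}$, there is a rational number $c>0$ such that
$$(*)\qquad P \text{ is an isolated point of } \Nklt(X,c\dv h).$$
\end{definition}

\begin{remark}\label{exc}
A klt point $P$ is \emph{exceptional} if every pair $(X,\Delta)$ which is log canonical at $P$ has at most one divisor of log discrepancy $0$ whose centre contains $P$. This implies $(*)$, with $c$ the log canonical threshold of $h$ at $P$. Indeed, suppose $(X,c\dv h)$ had a log canonical centre $Z\ni P$ of positive dimension. Take an effective Cartier divisor $H$ through $P$ not containing $Z$, and the largest $c'\geq0$ for which $(X,c\dv h+c'H)$ is log canonical at $P$. This pair has two log canonical centres through $P$, namely $Z$ and one contained in $H$.
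\end{remark}

We recall Koll\'ar's torsion-freeness theorem (\cite{Ko95}, 10.15). Let $g\colon W\to Y$ be a surjective morphism of projective varieties, with $W$ smooth. Let $L$ be a line bundle on $W$ with $L\equiv g^*M+\Delta$, where $M$ is a $\Q$-Cartier $\Q$-divisor on $Y$ and $(W,\Delta)$ is klt with $\Delta\geq0$. Then all the sheaves $R^ig_*(\omega_W\otimes L)$ are torsion-free.

\begin{proposition}\label{free}
Let $X$ be a projective variety with canonical singularities, and $P$ a Gorenstein point satisfying $(*)$. Let $\varphi\colon X\to Y$ be a contraction with $\dim Y>0$. Then $\varphi^*\varphi_*\omega_X\to\omega_X$ is surjective at $P$.
\begin{proof}
Choose an effective Cartier divisor $B$ on $Y$ through $\varphi(P)$, and put $H=\varphi^*B$. By $(*)$, there is a rational $c>0$ for which $P$ is an isolated point of $\Nklt(X,cH)$. Let $\mu\colon W\to X$ be a log resolution of $(X,H)$, and set
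$$L=\mathcal O_W(-\lfloor c\mu^*H\rfloor),\qquad \mathcal F=\mu_*(\omega_W\otimes L).$$
Since $X$ is canonical, $\mu_*\omega_W=\omega_X$. So we have an exact sequence
$$0\to\mathcal F\to\omega_X\to\mathcal Q\to0,$$
with $\mathcal Q$ supported on $H$.

Now $L\equiv(\varphi\mu)^*(-cB)+\{c\mu^*H\}$, so $R^1(\varphi\mu)_*(\omega_W\otimes L)$ is torsion-free. By the Leray spectral sequence it contains $R^1\varphi_*\mathcal F$. On the other hand $\varphi_*\mathcal Q$ is supported on $B$. Hence the connecting map $\varphi_*\mathcal Q\to R^1\varphi_*\mathcal F$ vanishes, and $\varphi_*\omega_X\to\varphi_*\mathcal Q$ is surjective.

Near $P$ the sheaf $\omega_X$ is invertible, and $\mathcal F=\mathcal J(X,cH)\cdot\omega_X$, where the multiplier ideal $\mathcal J(X,cH)$ has zero set $\Nklt(X,cH)$. Thus $P$ is an isolated point of the support of $\mathcal Q$. The stalk $\mathcal Q_P$ is therefore a direct summand of $\mathcal Q$, and it maps onto $\omega_X\otimes\C(P)$. So some section of $\varphi_*\omega_X$ near $\varphi(P)$ does not vanish at $P$.
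\end{proof}
\end{proposition}

\begin{corollary}\label{iso}
Suppose in addition that $-K_X$ is $\varphi$-ample. Then $\varphi$ is birational, and is an isomorphism over a neighborhood of $\varphi(P)$.
\begin{proof}
On a neighborhood of the fibre through $P$, the Proposition gives an effective divisor which is linearly equivalent to $K_X$ and misses $P$. A curve $C$ through $P$ in that fibre would then have $K_X\cdot C\geq0$, so there is no such curve. The fibre is connected, hence equals $\{P\}$. So $\varphi$ is finite over a neighborhood of $\varphi(P)$, and we conclude because $\varphi_*\mathcal O_X=\mathcal O_Y$.
\end{proof}
\end{corollary}

\section{Uniruled varieties}

Passing to a $\Q$-factorial model could change the points we wish to keep, so we work with ample models instead. We use two consequences of \cite{BCHM}.

First, every normal variety $Y$ has a \emph{canonical modification} $\psi\colon Y^c\to Y$ (\cite{Ko13}, 1.31). This is a projective birational morphism with $Y^c$ canonical and $K_{Y^c}$ $\psi$-ample, and it is an isomorphism over the open set where $Y$ is canonical. If $X_1\to Y$ is projective and birational and $X_1$ is canonical, then $Y^c$ is the canonical model of $X_1$ over $Y$. In particular $X_1\dashrightarrow Y^c$ extracts no divisor, and on a common resolution the pull-back of $K_{X_1}$ is at least that of $K_{Y^c}$.

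Second, let $X$ be projective and canonical, and $A\geq 0$ an ample $\Q$-divisor with $(X,A)$ klt. For any $\epsilon>0$, only finitely many rational maps arise as the ample model of some $K_X+tA$ with $\epsilon\leq t\leq1$ (\cite{BCHM}, 1.1.5).

\begin{theorem}\label{fano}
Let $P_1,\dots,P_r$ be Gorenstein canonical points of a uniruled variety $X$, each satisfying $(*)$. Then there is a birational map from $X$ to a Fano variety with canonical singularities which is an isomorphism near the $P_j$.
\begin{proof}
Take a projective closure, normalize, and pass to the canonical modification. This changes nothing near the $P_j$, so we may assume that $X$ is projective and canonical. As $X$ is uniruled, $K_X$ is not pseudo-effective. Choose an ample $\Q$-divisor $A\geq0$ with $(X,A)$ klt and $K_X+A$ ample. There is an $\epsilon>0$ such that $K_X+tA$ is not pseudo-effective for $t\leq\epsilon$.

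Let $g\colon X\dashrightarrow X_1$ be a birational map to a normal projective variety which extracts no divisor. Put $A_1=g_*A$, and let $p\colon W\to X$, $q\colon W\to X_1$ be a common resolution. Call $g$ \emph{admissible} if
\begin{enumerate}
\item $g$ is an isomorphism near the $P_j$;
\item $K_{X_1}$ and $A_1$ are $\Q$-Cartier;
\item for some rational $t\in(0,1]$, the divisor $K_{X_1}+tA_1$ is ample and
\begin{equation}\label{neg}
p^*(K_X+tA)\geq q^*(K_{X_1}+tA_1).
\end{equation}
\end{enumerate}
Since $A$ is nef, the negativity lemma gives $p^*A\leq q^*A_1$. So \eqref{neg} remains true when $t$ is decreased. Its value at $t=0$ shows that $X_1$ is canonical. Put
$$\theta(g)=\inf\{t\geq0 : K_{X_1}+tA_1\text{ is ample}\}.$$
For $t$ slightly larger than $\theta(g)$, the divisor $K_X+tA$ is big and $g$ is its ample model. Hence $\theta(g)\geq\epsilon$, and there are only finitely many admissible maps. The identity is one of them. Choose an admissible $g$ for which $\theta=\theta(g)$ is least; we claim that $X_1$ is Fano.

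With $t$ as in (3), the divisor
$$D=K_{X_1}+\theta A_1=(1-\theta/t)K_{X_1}+(\theta/t)(K_{X_1}+tA_1)$$
is nef and not ample. By the rationality and base point free theorems (\cite{KM}, 3.5 and 3.3), $\theta$ is rational and $D$ is semi-ample. Let $\varphi\colon X_1\to Y$ be the contraction defined by $D$. The displayed formula shows that $-K_{X_1}$ is $\varphi$-ample. So it suffices to prove that $Y$ is a point.

Suppose not. By Corollary \ref{iso}, $\varphi$ is birational and is an isomorphism near the $P_j$. Thus $D=\varphi^*D_Y$, where $D_Y=\varphi_*D$ is ample. Let $\psi\colon X_2\to Y$ be the canonical modification. The map $X\dashrightarrow X_2$ extracts no divisor and is an isomorphism near the $P_j$. If $A_2$ is the image of $A$, then $K_{X_2}+\theta A_2=\psi^*D_Y$, so $A_2$ is $\Q$-Cartier. For a small rational $\eta>0$ and $t'=(1-\eta)\theta$, the divisor
$$K_{X_2}+t'A_2=\eta K_{X_2}+(1-\eta)\psi^*D_Y$$
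is ample. On a common resolution, its pull-back is at most that of
$$\eta K_{X_1}+(1-\eta)D=K_{X_1}+t'A_1,$$
hence at most that of $K_X+t'A$. So $X\dashrightarrow X_2$ is admissible, with a smaller value of $\theta$. This is a contradiction.
\end{proof}
\end{theorem}

The Jacobian ideal of an $n$-fold is the $n$-th Fitting ideal of its sheaf of differentials. As in the Introduction, $\tau(P)$ denotes its colength at an isolated singular point $P$.

\begin{corollary}\label{bound}
There is a constant $c(n)$ such that $\sum\tau(P_j)\leq c(n)$ whenever $P_1,\dots,P_r$ are isolated Gorenstein canonical singular points of a uniruled $n$-fold, each satisfying $(*)$.
\begin{proof}
By the Theorem, we may assume that the $n$-fold is Fano with canonical singularities. By (\cite{Bi}, Theorem 1.1), all such varieties are fibres of one projective morphism $\mathcal X\to T$ of schemes of finite type. Let $\Sigma\subset\mathcal X$ be defined by the $n$-th Fitting ideal of $\Omega_{\mathcal X/T}$, and let $\Sigma^0$ be the open subscheme of $\Sigma$ on which $\Sigma\to T$ is quasi-finite. Fitting ideals commute with base change, so $\sum\tau(P_j)$ is at most the length of a fibre of $\Sigma^0\to T$. These lengths are bounded, since the morphism is quasi-finite and of finite type.
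\end{proof}
\end{corollary}

\begin{remark}\label{two}
For $n=2$, the Theorem applies to points of type $E_6$, $E_7$, $E_8$. The minimal resolution of a canonical del Pezzo surface has at most $8$ exceptional curves. One recovers the fact that a rational surface cannot have two such points (cf.\ \cite{BCO}).
\end{remark}

\section{The singularities $V_N$}

Let $n\geq3$. Fix pairwise coprime integers $a_1,\dots,a_{n-1},a$ with $2\leq a_i<a$, and an integer $b$ prime to $a$ with $2\leq b<a$. On $\C^{n+1}$, with coordinates $x_1,\dots,x_{n-1},v,w$, consider the monomials
$$t_0=v^a,\qquad t_i=x_i^{a_i}\quad(1\leq i\leq n-1),\qquad t_n=v^bw^a.$$
Attach to them the numbers
$$\lambda_0=\frac{a-b}{a^2},\qquad\lambda_i=\frac1{a_i}\quad(1\leq i\leq n-1),\qquad\lambda_n=\frac1a,$$
which are chosen so that
\begin{equation}\label{prod}
t_0^{\lambda_0}t_1^{\lambda_1}\cdots t_n^{\lambda_n}=x_1\cdots x_{n-1}vw.
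\end{equation}
Put $\delta=\lambda_0+\dots+\lambda_n-1$. We assume from now on that
$$(**)\qquad 0<\delta<\lambda_0.$$
For an integer $N>1/\lambda_0$, define
$$f_0=t_0+t_1+\dots+t_n,\qquad f_N=f_0+w^N,$$
and let $V_0$ and $V_N$ be the corresponding hypersurfaces. The singular locus of $V_0$ is the $w$-axis, which has codimension $n-1\geq2$. So $V_0$ is normal.

\begin{example}\label{e3}
For $n=3$ take $(a_1,a_2,a,b)=(2,3,7,2)$. Then $\delta=23/294$ and $\lambda_0=30/294$, so $(**)$ holds.
\end{example}

\begin{example}\label{e4}
For $n\geq4$ let $a_1,\dots,a_{n-2}$ be the first terms of Sylvester's sequence $2,3,7,43,\dots$, in which each term is one more than the product of the preceding ones. Let $m\geq6$ be their product, so that $\sum_{i\leq n-2}1/a_i=1-1/m$. Take
$$a_{n-1}=2m-1,\qquad a=3m-1,\qquad b=m.$$
The numbers $m$, $2m-1$, $3m-1$ are pairwise coprime. One has
$$\delta=\frac1{2m-1}+\frac1{3m-1}+\frac{2m-1}{(3m-1)^2}-\frac1m>\Big(\frac12+\frac13+\frac29-1\Big)\frac1m>0,$$
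$$\lambda_0-\delta=\frac{m^2-3m+1}{m(2m-1)(3m-1)}>0.$$
So $(**)$ holds.
\end{example}

For a weight vector $p\in\Z_{>0}^{n+1}$, let $|p|$ be the sum of its entries, and $p(f)$ the least weight of a monomial of $f$. We recall the toric resolution of a non-degenerate hypersurface (\cite{Va}, \cite{Ok}). Suppose $f$ contains a pure power of every variable and is non-degenerate on the compact faces of its Newton polyhedron. Then the germ $\{f=0\}$ is smooth off the origin, and has a resolution on which the log discrepancy of each exceptional divisor is $|p|-p(f)$ for some $p\in\Z_{>0}^{n+1}$.

\begin{lemma}\label{can}
\begin{enumerate}
\item $(V_N,0)$ is an isolated canonical singularity.
\item In Example \ref{e4}, $(V_N,0)$ is terminal.
\item The Tjurina number of $(V_N,0)$ is at least $N-1$.
\end{enumerate}
\begin{proof}
The inequality $N>1/\lambda_0$ says that $b/a+a/N<1$. So no compact face of the Newton polyhedron contains all three of $v^a$, $v^bw^a$, $w^N$. The exponents on any compact face are therefore linearly independent, which implies non-degeneracy. Let $p=(p_1,\dots,p_{n-1},p_v,p_w)\in\Z_{>0}^{n+1}$ and $D=p(f_N)$. By \eqref{prod},
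$$|p|=\sum\lambda_i\,p(t_i)\geq(1+\delta)D.$$
So the integer $|p|-D$ is at least $1$, proving (1).

In Example \ref{e4}, put $e=\min\{2p_{n-1},\,3p_v,\,p_v+3p_w\}$. Then
$$D\leq\min\{(2m-1)p_{n-1},\ (3m-1)p_v,\ mp_v+(3m-1)p_w\}<me.$$
The integer
$$p_{n-1}+p_v+p_w=\tfrac12(2p_{n-1})+\tfrac29(3p_v)+\tfrac13(p_v+3p_w)$$
is at least $\frac{19}{18}e$, hence at least $e+1$. Finally $p_i\geq D/a_i$, so $p_1+\dots+p_{n-2}\geq(1-1/m)D$. Adding, we get $|p|-D\geq e+1-D/m>1$, which proves (2).

For (3), restrict $f_N$ and its partial derivatives to the $w$-axis. As $a_i\geq2$ and $b\geq2$, all the restrictions lie in the ideal $(w^{N-1})$.
\end{proof}
\end{lemma}

\section{Verifying $(*)$}

Give $x_i$, $v$, $w$ the weights $1/a_i$, $1/a$, $(a-b)/a^2$. Then each $t_i$ has weight $1$, the monomial $w^N$ has weight $N\lambda_0>1$, and the sum of the weights of the variables is $1+\delta$. We first study homogeneous functions on $V_0$, by comparing $V_0$ with the hyperplane
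$$\Lambda=\{t_0+\dots+t_n=0\}\cong\C^n$$
in the affine space with coordinates $t_0,\dots,t_n$.

\begin{lemma}\label{mon}
Let $h_0$ be a weighted homogeneous polynomial of weight $(a-b)l$, where $l$ is a positive integer. Then $t_0^{bl}h_0=Q(t_0,\dots,t_n)$ for a form $Q$ of degree $al$.
\begin{proof}
We may assume $h_0=v^\alpha w^\beta\prod x_i^{\mu_i}$. Its weight is an integer and $a_1,\dots,a_{n-1},a$ are pairwise coprime. So $a_i$ divides $\mu_i$, and $a^2$ divides $a\alpha+(a-b)\beta$. As $b$ is prime to $a$, we get $\beta=a\beta'$, and then $a$ divides $\alpha-b\beta'$. Thus
$$h_0=t_0^{(\alpha-b\beta')/a}\,t_n^{\beta'}\prod_{i=1}^{n-1}t_i^{\mu_i/a_i},$$
with integer exponents. The weight $(a-b)\beta'/a$ of $w^\beta$ is at most $(a-b)l$. So $\beta'\leq al$, and the exponent of $t_0$ is at least $-bl$.
\end{proof}
\end{lemma}

\begin{lemma}\label{cone}
Let $h_0$ be a non-zero regular function on $V_0$, homogeneous of weight $k>0$, and put $c=\delta/k$. Then $(V_0,c\dv h_0)$ is klt away from the origin.
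\begin{proof}
Replacing $h_0$ by a power, we may assume $k=(a-b)l$ with $l$ an integer. Write $t_0^{bl}h_0=Q$ as in Lemma \ref{mon}. Put
$$\lambda=\lambda_0+\frac{b\delta}{a-b},\qquad\delta'=\frac{a\delta}{a-b},$$
so that $\lambda=\lambda_0+cbl$ and $\delta'=c\deg Q$. Both strict inequalities in
\begin{equation}\label{ineq}
\delta'<\lambda<1/a\leq\lambda_i\qquad(1\leq i\leq n)
\end{equation}
are equivalent to $\delta<\lambda_0$. On $\Lambda$, let $H_i=\{t_i=0\}$ and
$$\Delta=(1-\lambda)H_0+\sum_{i=1}^n(1-\lambda_i)H_i+c\dv Q.$$
This is the cone over a divisor $\bar\Delta$ on $\PP(\Lambda)=\PP^{n-1}$, of degree
$$(n+1)-(1+\delta)-\frac{b\delta}{a-b}+\frac{a\delta}{a-b}=n.$$

We claim that $(\PP^{n-1},\bar\Delta)$ is klt. By \eqref{ineq},
$$\bar\Delta\leq(1-\lambda)\sum_{i=0}^n\bar H_i+\lambda\Big(\frac c\lambda\dv Q\Big).$$
The hyperplanes $\bar H_i$ are in general position, so their sum is log canonical. The divisor in parentheses has degree $\delta'/\lambda<1$. So it has multiplicity less than $1$ everywhere, and is klt (\cite{La}, 9.5.13). A proper convex combination of a log canonical and a klt boundary is klt, whence the claim.

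Now blow up the origin of $\Lambda$. Since $\deg\bar\Delta=n$, the exceptional divisor $E$ has log discrepancy $0$ for $(\Lambda,\Delta)$. The blow-up is a line bundle over $\PP^{n-1}$, and the crepant boundary on it is $E$ plus the pull-back of $\bar\Delta$. This pair is plt by the claim. So every divisor over $\Lambda$ other than $E$ has positive log discrepancy.

The monomials $t_i$ define a morphism $\pi\colon V_0\to\Lambda$. It is dominant and generically finite, because their exponents are linearly independent. The canonical sheaves of $V_0$ and $\Lambda$ are generated by
$$\Omega_0=\Res\frac{dx_1\wedge\dots\wedge dv\wedge dw}{f_0},\qquad\Omega_\Lambda=\Res\frac{dt_0\wedge\dots\wedge dt_n}{t_0+\dots+t_n}.$$
The form $\bigwedge dt_i/t_i$ is a non-zero constant times the corresponding logarithmic form in $x_i,v,w$. So \eqref{prod} gives, up to a constant,
$$h_0^{-c}\,\Omega_0=\pi^*\Big(Q^{-c}\,t_0^{\lambda-1}\prod_{i=1}^nt_i^{\lambda_i-1}\cdot\Omega_\Lambda\Big),$$
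which becomes an identity of pluricanonical forms on taking a suitable power.

Let $F$ be a divisor over $V_0$. The restriction of $\operatorname{ord}_F$ to $\C(\Lambda)$ is $e\cdot\operatorname{ord}_{F'}$, for some divisor $F'$ over $\Lambda$ and some $e\geq1$. By the last identity and the ramification formula, the log discrepancy of $F$ for $(V_0,c\dv h_0)$ is $e$ times that of $F'$ for $(\Lambda,\Delta)$. It is therefore positive unless $F'=E$. In that case $\operatorname{ord}_Ft_i=e$ for all $i$. So the order of each variable along $F$ is $e$ times its weight, and the centre of $F$ is the origin.
\end{proof}
\end{lemma}

We pass from $V_0$ to $V_N$ by degeneration.

\begin{proposition}\label{ex}
If $(X,P)$ is analytically isomorphic to $(V_N,0)$, then $P$ satisfies $(*)$.
\begin{proof}
By Artin approximation (\cite{Ar}, 2.6), $(X,P)$ and $(V_N,0)$ have a common \'etale neighborhood $(U,u)$. Non-klt loci are compatible with \'etale maps, so it suffices to treat a non-zero $h$ in the maximal ideal of $\mathcal O_{U,u}$. Shrink $U$ so that it is normal, $h$ is regular, and $u$ is the only point over $0\in V_N$.

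Let $d=a_1\cdots a_{n-1}a^2$, and let $s\cdot z$ denote the action of $\C^*$ on $\C^{n+1}$ whose weights are $d$ times those above. Then
$$f_N(s\cdot z)=s^d\big(f_0(z)+s^jw^N\big),\qquad j=d(N\lambda_0-1)>0.$$
The hypersurface $\mathcal V=\{f_0+s^jw^N=0\}\subset\C^{n+1}\times\C$ maps to $V_N$ by $(z,s)\mapsto s\cdot z$. Put $\mathcal U=\mathcal V\times_{V_N}U$. The divisor $\{s=0\}$ of $\mathcal U$ is $V_0$. The natural map
$$\sigma\colon\mathcal U\to U\times\C$$
contracts $V_0$ to $(u,0)$ and is an isomorphism where $s\neq0$. In particular $\mathcal U$ is normal, as well as Gorenstein.

Write $\sigma^*h=s^{dk}\tilde h$, where $dk$ is a positive integer and $h_0=\tilde h|_{V_0}$ is non-zero. The action $(z,s)\mapsto(\rho\cdot z,\rho^{-1}s)$ of $\C^*$ lifts to an action on $\mathcal U$ over $U$, which fixes $\sigma^*h$. Hence $h_0$ is homogeneous of weight $k$. We show that $c=\delta/k$ has the required property.

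Let $\Omega_U$ be the residue generator of $\omega_U$. Then $\sigma^*(\Omega_U\wedge ds/s)$ is $s^{d\delta-1}$ times a generator of $\omega_{\mathcal U}$. So the exceptional divisor $V_0$ has log discrepancy $d\delta-cdk=0$ for the pair
$$\big(U\times\C,\ U\times\{0\}+c\dv h\big).$$
This pair is thus not plt at $(u,0)$, and therefore $u\in\Nklt(U,c\dv h)$.

Suppose $u$ is not isolated in this set. Choose a non-constant holomorphic arc $\gamma(\xi)$ in it with $\gamma(0)=u$, and let $z(\xi)$ be its image in $V_N$. After replacing $\xi$ by a power, there is a positive integer $e$ such that $\xi^{-e}\cdot z(\xi)$ has a non-zero limit as $\xi\to0$. The arcs $(\xi^{-e}\cdot z(\xi),\xi^e)$ in $\mathcal V$ and $\gamma(\xi)$ in $U$ together define an arc in $\mathcal U$, whose limit lies in $V_0-\{0\}$. For $\xi\neq0$ it lies in $\Nklt(\mathcal U-V_0,c\dv\tilde h)$. But by Lemma \ref{cone} and inversion of adjunction (\cite{KM}, 5.50), the pair $(\mathcal U,V_0+c\dv\tilde h)$ is plt in a neighborhood of $V_0-\{0\}$. This is a contradiction.
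\end{proof}
\end{proposition}

\begin{theorem}\label{main}
For every $n\geq 3$ there are $n$-dimensional isolated canonical hypersurface singularities of multiplicity $2$ which occur on no uniruled variety. For $n\geq 4$ they may be taken to be terminal. Specifically, one may take $(V_N,0)$ in Example \ref{e3} or \ref{e4}, for every sufficiently large $N$.
\begin{proof}
These are double points, since $a_1=2$. By Lemma \ref{can} they are isolated and canonical, and terminal if $n\geq4$. Suppose $(V_N,0)$ occurs at a point $P$ of a uniruled variety. Then $P$ is Gorenstein and canonical, and satisfies $(*)$ by Proposition \ref{ex}. So Lemma \ref{can}(3) and Corollary \ref{bound} give $N-1\leq\tau(P)\leq c(n)$.
\end{proof}
\end{theorem}

Varieties of Fano type and rationally connected varieties are uniruled, so both parts of the Question have a negative answer for all $n\geq3$.

\begin{remark}
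The constant $c(n)$ comes from Birkar's theorem, and we do not compute it. In particular, we do not know the largest $N$ for which $(V_N,0)$ occurs on a uniruled variety.
\end{remark}

\section{Results in low dimension}

Neither bound on the dimension in Theorem \ref{main} can be lowered. This follows from classical descriptions of the singularities involved.

\begin{proposition}\label{low}
\begin{enumerate}
\item Every klt surface singularity occurs on a rational surface.
\item Every terminal hypersurface singularity of dimension three occurs on a rationally connected threefold.
\end{enumerate}
\begin{proof}
A klt surface singularity is the germ of $\C^2/G$ for a finite linear group $G$. This surface is unirational, hence rational.

A singularity as in (2) is an isolated compound Du Val point (\cite{Re}, Theorem 1.1). That is, it is the total space of a one-parameter deformation of a rational double point. By versality, it has an equation of one of the following forms, according as the double point has type $A$, $D$ or $E$:
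$$xy+q(z),\qquad x^2+zy^2+\ell y+q(z),\qquad x^2+y^3+y\,p(z)+q(z).$$
Here $p$ and $q$ are the polynomials of the standard semi-universal family; in type $E$ one has $\deg p\leq3$ and $\deg q\leq5$. Their coefficients, and $\ell$, are holomorphic functions of the parameter $t$. An isolated hypersurface singularity is finitely determined, so we may truncate these functions to polynomials in $t$. We obtain an algebraic threefold over the $t$-line. By projection to the $z$-line, its general fibre is birationally a conic bundle in types $A$ and $D$, and a rational elliptic surface in type $E$. So the general fibre is rational, and a projective model of the threefold is rationally connected by \cite{GHS}.
\end{proof}
\end{proposition}

\end{document}
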